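\documentclass[letterpaper,12pt]{amsart}

\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title[Pebbling and Diameter]{Extremal Pebbling on Graphs of Given Diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A pebbling move takes two pebbles off a vertex of a graph and puts one on a neighbour. The $m$-pebbling number of the graph is the least number of pebbles which, however they are placed, allows $m$ pebbles to be brought to any chosen vertex. Bukh asked how large the pebbling number of an $n$-vertex graph of diameter $d$ can be.

We answer this up to an additive constant for every $d$: the largest $m$-pebbling number is $\frac{2^k-1}{k}n+O_d(m)$, where $k=\lceil d/2\rceil$. For odd $d$ and large $n$ we find the maximum exactly. The main tool is a sufficient condition for solvability in terms of weights, of the kind used by Bushaw and Kettle on grids. It shows that a nearly extremal graph consists of pendant paths and a bounded number of other vertices.

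These theorems improve results of Postle, who proved the estimate for odd $d$, and obtained an error term of order $m+\sqrt{n\log n}$ for even $d$.

We also show that the two parities behave differently. For $m=1$ and large $n$, the additive term has order $2^d$ when $d$ is odd, but is $2^{3d/2+O(\log d)}$ when $d$ is even.
\end{abstract}

\keywords{pebbling, diameter, weight function, stability}

\maketitle

\section{History and Fundamentals}

Graph pebbling entered the literature in 1989, when Chung~\cite{Chung} used it, following a proposal of Lagarias and Saks, to prove a theorem on zero-sum sequences. The survey~\cite{Hurlbert} describes much of the work that followed.

Let $G$ be a connected graph on $n$ vertices. A \emph{configuration} $D$ assigns a non-negative number $D(v)$ of pebbles to each vertex $v$. We write $D(X)=\sum_{v\in X}D(v)$ and $|D|=D(V(G))$. A \emph{move} from $v$ to a neighbour $w$ removes two pebbles from $v$ and adds one to $w$. The configuration is \emph{$(m,r)$-solvable} if some sequence of moves leaves at least $m$ pebbles on the vertex $r$.

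The \emph{$m$-pebbling number} $\pi_m(G)$ is the least integer $p$ such that every configuration of $p$ pebbles is $(m,r)$-solvable for every $r$. The \emph{pebbling number} is $\pi_1(G)$.

The pebbling number is at least $n$, and it is at least $2^d$ when $G$ has diameter $d$. One of the basic extremal problems of the subject asks for the best upper bound in terms of these two parameters. We define
\[
F_m(n,d)=\max\{\pi_m(G): G\mbox{ has $n$ vertices and diameter at most $d$}\},
\]
and we put $\phi_k=(2^k-1)/k$.

Pachter, Snevily and Voxman~\cite{PSV} showed that $F_1(n,2)\le n+1$, and Herscovici, Hester and Hurlbert~\cite{HHH} extended this to $F_m(n,2)\le n+4m-3$. Bukh~\cite{Bukh} proved that $F_1(n,3)=3n/2+O(1)$. For general $d$, with $k=\lceil d/2\rceil$, he showed that
\[
\phi_kn-O_d(1)\le F_1(n,d)\le(2^k-1)n+O_d(\sqrt n),
\]
and he asked for the best possible bound. The corresponding problem for $m>1$ is posed in~\cite{CHHM}.

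\section{Results}

Postle, Streib and Yerger~\cite{PSY} obtained the sharp bound $\lfloor3n/2\rfloor+2$ for diameter three, and showed that $F_1(n,4)=3n/2+O(1)$. The strongest general result is due to Postle~\cite{Postle}, who built on work of Chan and Godbole~\cite{CG}. He proved that
\[
F_m(n,d)\le\phi_kn+O_d\big(m+\sqrt{n\log n}\big),
\]
and that the term $\sqrt{n\log n}$ can be dropped when $d$ is odd. This answers Bukh's question up to an additive constant for odd $d$. To our knowledge, every even $d\ge6$ has remained open. Our first theorem settles these cases.

\begin{thm}\label{main}
There is an absolute constant $C$ such that, for all $d\ge3$, $m\ge1$ and $n\ge2k$, where $k=\lceil d/2\rceil$,
\[
\phi_kn+2^{2k-1}m-3\cdot2^k\le F_m(n,d)\le\phi_kn+C\,8^k\big(m+k^34^k\big).
\]
In particular, $F_1(n,d)=\phi_kn+O_d(1)$ for every $d\ge3$.
\end{thm}

The proof also describes the graphs which come close to the maximum. For odd diameter, the description is precise enough to give the exact value.

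\begin{thm}\label{odd}
Let $k\ge2$ and $m\ge1$. Write $n=qk+\rho$ with $0\le\rho<k$. If $n$ is sufficiently large in terms of $k$ and $m$, then
\[
F_m(n,2k-1)=2^{2k-1}m+(q-2)(2^k-1)+2^\rho-1.
\]
\end{thm}

For $k=2$ and $m=1$ this is the value $\lfloor3n/2\rfloor+2$ of~\cite{PSY}. We know of no earlier exact result for diameter greater than three.

The bound in Theorem~\ref{odd} is attained by a clique with a path hanging from each vertex. The natural analogue for $d=2k$ is a star with its edges replaced by paths of length $k$, and by the formula of Moews~\cite{Moews} its $m$-pebbling number is less than $\phi_kn+2^dm$. However, the true additive term is exponentially larger than this.

\begin{thm}\label{even}
There is an absolute constant $C$ such that, for $k\ge5$, $m\ge1$, and $n$ sufficiently large in terms of $k$ and $m$,
\[
2^{-9}\,8^km\le F_m(n,2k)-\phi_kn\le C\,8^k(m+k^3).
\]
\end{thm}

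The two bounds agree up to an absolute constant factor when $m\ge k^3$. For $m=1$ they differ by a factor of order $k^3$, and we do not determine the exact value for even diameter.

Our starting point is a lemma of Bushaw and Kettle~\cite[Lemma~4]{BK}, which they use to locate the threshold for random configurations on grids. Give a pebble at distance $i$ from the target the weight $2^{-i}$. No move increases the total weight. Moves towards the target preserve it, and such a move is available unless every other vertex holds at most one pebble. The weight thus predicts how many pebbles can reach the target, with an error of one pebble's weight per vertex. We apply this principle to trees chosen so that the error is either small, or paid for by pebbles already in place.

Several other ingredients come from earlier work. Path partitions of trees are due to Chung~\cite{Chung} and Moews~\cite{Moews}. Cutting a shallow forest into branches, and comparing the pebbles on a branch with its order, is the method of~\cite{PSY,Postle}. The use of dominating sets follows~\cite{Bukh,CG,Postle}. The new step is to set aside a maximal family of well-stocked pendant paths, and to use their points of attachment as additional roots of the forest. The error of order $\sqrt{n\log n}$ then becomes one of order $\sqrt{y\log y}$, where $y$ is the number of remaining vertices, and it is offset by a saving linear in $y$.

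Theorem~\ref{main} is proved in the next section. The last two sections treat odd and even diameter in turn. None of the proofs relies on the pebbling results quoted above.

\section{The Linear Bound for Every Diameter}

From now on $k\ge2$ and $\phi=\phi_k$. We shall use the inequalities
\begin{equation}\label{phi}
\phi\ge\frac34\cdot\frac{2^k}{k}\qquad\mbox{and}\qquad 2^j-1\le\frac23\phi j\quad(1\le j<k).
\end{equation}
The second holds because $\phi_{i-1}/\phi_i$ equals $2/3$ for $i=2$, equals $9/14$ for $i=3$, and is less than $i/(2i-2)\le2/3$ for $i\ge4$. We also use freely that $2^\ell p$ pebbles on one vertex suffice to put $p$ pebbles on any vertex within distance $\ell$.

Let $T$ be a tree with root $o$, and let $\delta(v)$ be the distance from $v$ to $o$. The \emph{height} $\hgt(v)$ is the number of vertices on a longest path which starts at $v$ and leads away from $o$. For each vertex other than $o$ which has children, select the edge to one child of greatest height. The selected edges divide $V(T)\setminus\{o\}$ into paths, possibly trivial, which we call the \emph{path partition} of $T$. The heights along such a path $P$ are $|P|,|P|-1,\ldots,1$, where $|P|$ counts vertices.

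To \emph{pebble greedily} on $T$ is to make moves towards $o$ until every other vertex holds at most one pebble. Part (i) of our first lemma is the tree version of the Bushaw--Kettle condition, and part (ii) is essentially the upper bound of Moews.

\begin{lem}\label{greedy}
Suppose that pebbling greedily on $T$, starting from $D$, leaves $g$ pebbles on $o$. Let $e=\max_v\delta(v)$. Then
\begin{enumerate}
\item[(i)] $\displaystyle g\ge\sum_vD(v)2^{-\delta(v)}-\sum_{v\ne o}2^{-\delta(v)}$;
\item[(ii)] $\displaystyle |D|\le2^eg+\sum_P(2^{|P|}-1)$, where $P$ runs over the path partition.
\end{enumerate}
\end{lem}

\begin{proof}
The first sum in (i) is unchanged by a move towards $o$. At the end it is at most $g+\sum_{v\ne o}2^{-\delta(v)}$.

For (ii), regard a move as merging two pebbles into one. By induction on the height, a pebble on $v$ is made up of at most $2^{\hgt(v)-1}$ original pebbles. Counting the original pebbles at the end gives $|D|\le2^eg+\sum_{v\ne o}2^{\hgt(v)-1}$, and a path $P$ contributes $2^{|P|}-1$ to this sum.
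\end{proof}

We call the first sum in (i) the \emph{weight} of $D$. If $T$ is a path with $o$ at one end, then the second sum is less than $1$, so $g$ is at least the integer part of the weight.

A path $p_1\ldots p_\ell$ in $G$ is \emph{pendant} if each of $p_2,\ldots,p_\ell$ has no neighbours except those next to it on the path. Given a configuration $D$, a \emph{leg} is a pendant path $L=p_1\ldots p_k$ with exactly $k$ vertices such that
\[
2^{k-1}\le D(L)\le2^k-1.
\]
The vertex $p_1$ is its \emph{hub}. By the remark above, the pebbles of $L$ suffice to put one pebble on the hub. Note also that $D(L)\le\phi|L|$.

The next lemma says that a set containing no leg cannot hold $\phi$ pebbles per vertex, unless it is able to export many of them.

\begin{lem}\label{nolegs}
Let $X$ and $R$ be disjoint sets of vertices. Suppose that every vertex of $X$ is within distance $k$ of $R$ and has all its neighbours in $X\cup R$, and that $X$ contains no leg of $D$. Let $t$ be the largest number of moves ending in $R$ in a sequence of moves all of which start in $X$. Then
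\[
D(X)\le\phi|X|+3\cdot2^kt-\frac{2^k|X|}{200k^2}.
\]
\end{lem}

\begin{proof}
For $v\in X$ let $\delta(v)\in\{1,\ldots,k\}$ be the distance from $v$ to $R$, and choose a parent of $v$ one step closer to $R$. The components of the resulting forest on $X$ are called \emph{branches}. We apply Lemma~\ref{greedy} to a branch $B$ by taking as root the parent of its top vertex, ignoring any pebbles already there. Let $t_B$ be the number of pebbles which greedy pebbling on $B$ delivers to $R$, and let $\nu_B$ be the number of paths in its path partition. Then $\sum_Bt_B\le t$. Each of these paths has at most $k$ vertices, and in each branch at most one has exactly $k$.

Put $\theta=\max\{1/8,2^{-k}\}$. Call $B$ \emph{long} if it consists of a single path $p_1\ldots p_k$ with $\delta(p_i)=i$. Call it \emph{full} if it is long, $t_B=0$, and $D(B)\ge(1-\theta)2^k$. A full branch has $D(B)\le2^k-1=\phi|B|$ by Lemma~\ref{greedy}(ii). We claim that every other branch satisfies
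\begin{equation}\label{poor}
D(B)\le\phi|B|+2^{k+1}t_B-\frac{2^k\nu_B}{8k}.
\end{equation}
If $B$ is not long, then at least $\nu_B/2$ of its paths have fewer than $k$ vertices. Each such path $P$ has $2^{|P|}-1\le\phi|P|-\phi/3$ by~\eqref{phi}. As $\phi/6\ge2^k/(8k)$, Lemma~\ref{greedy}(ii) gives~\eqref{poor}. If $B$ is long and $t_B\ge1$, then $\nu_B=1$ and $D(B)\le\phi|B|+2^kt_B$, which suffices. If $B$ is long and $t_B=0$, but $B$ is not full, then $D(B)\le(1-\theta)2^k-1\le\phi|B|-2^k/8$. This proves the claim.

Let $u$ be the number of full branches, and let $\nu$ be the sum of $\nu_B$ over the other branches. Adding up, we have
\begin{equation}\label{sumpoor}
D(X)\le\phi|X|+2^{k+1}t-\frac{2^k\nu}{8k}.
\end{equation}
It remains to bound $u$.

Let $B=p_1\ldots p_k$ be full. Its weight is less than $1$, since $t_B=0$. Therefore $D(p_k)+2(D(B)-D(p_k))<2^k$, and so $D(p_k)>(1-2\theta)2^k\ge2^{k-1}$. Since $B$ is not a leg, it is not pendant. Thus some $p_i$ with $i\ge2$ has a neighbour $w_B$ which is not next to it on $B$. The values of $\delta$ at adjacent vertices differ by at most one, so $w_B\in X\setminus B$ and $\delta(w_B)\le\min\{i+1,k\}$. Using $2^{k-1}$ pebbles from $p_k$, we can put $2^{i-2}$ pebbles on $w_B$. These have weight at least $\theta$ in the branch containing $w_B$. We call this the \emph{donation} of $B$.

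Draw an arc from each full branch $B$ to the branch containing $w_B$. A loopless digraph with all out-degrees at most one is $3$-colourable. Hence there is a set of at least $u/3$ full branches, none of which has an arc to another. Let these make their donations, and then pebble greedily on all the other branches.

A full branch receiving $\ell$ donations has weight at least $1-\theta+\ell\theta$. Since $1/\theta$ is an integer, it delivers at least $\lfloor1-\theta+\ell\theta\rfloor\ge\ell\theta\ge\ell/8$ pebbles to $R$. Any other branch $B$ has $\sum_{v\in B}2^{-\delta(v)}\le\nu_B$, as each of its paths contributes less than $1$. If it receives $\ell$ donations, then it delivers at least $\ell/8-\nu_B$ pebbles by Lemma~\ref{greedy}(i). Consequently $t\ge u/24-\nu$, and
\[
|X|\le k(u+\nu)\le25k(t+\nu).
\]
Substituting $\nu\ge|X|/(25k)-t$ into~\eqref{sumpoor} completes the proof.
\end{proof}

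Until the end of the proof of the upper bound, we fix a graph $G$ with $n$ vertices and diameter at most $2k$, and a configuration $D$ which is not $(m,r)$-solvable. We also fix a maximal family $\cL$ of pairwise disjoint legs. Let $H$ be the set of their hubs, let $Y$ be the set of vertices on none of them, and let $y=|Y|$.

A leg can be entered only through its hub, and its last vertex is at distance $k-1$ from the hub. The bound on the diameter therefore has the following consequences.
\begin{enumerate}
\item[(H1)] Every vertex is within distance $k+1$ of every hub. In particular, no hub can collect $2^{k+1}m$ pebbles, and no neighbour of a hub can collect $2^{k+2}m$.
\item[(H2)] Any two hubs are adjacent or have a common neighbour in $Y\cup H$.
\end{enumerate}

There may be a great many hubs. Nevertheless, they can absorb only a few pebbles, because the pebble each hub obtains from its own leg pays for its share of the error in Lemma~\ref{greedy}(i).

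\begin{lem}\label{hubs}
In a sequence of moves all of which start in $Y$, at most $2^{k+3}m+4\sqrt{2^kmy}$ moves end in $H$.
\end{lem}

\begin{proof}
Suppose that $t_H\ge1$ moves end in $H$. Call a hub \emph{active} if one of these moves ends there, and let $a$ be the number of active hubs. After the sequence, bring one pebble to every hub from its own leg.

Every active hub now holds at least two pebbles. By (H1), each vertex of $Y$ therefore has fewer than $2^{k+2}m$ active neighbours. Hence some active hub $h_0$ has $b$ neighbours in $Y$, where $ab\le2^{k+2}my$.

Using (H2), form a tree $T$ with root $h_0$ by joining each other active hub to $h_0$, directly if they are adjacent, and otherwise through a common neighbour. This tree has depth at most two. It contains at most $\min\{a,b\}\le\sqrt{ab}$ vertices of $Y$, all at depth one, and its other vertices are hubs.

Apply Lemma~\ref{greedy}(i) to $T$. The $t_H$ new pebbles have weight at least $t_H/4$. At each hub other than $h_0$, the pebble from its leg cancels the corresponding term of the second sum. Thus $h_0$ can collect at least $t_H/4-\sqrt{ab}/2$ pebbles. This number is less than $2^{k+1}m$ by (H1), and the lemma follows.
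\end{proof}

The vertices far from all hubs need roots of their own. We find these by the standard argument for dominating sets, applied inside $Y$ instead of to the whole graph.

\begin{lem}\label{dominate}
If $y\ge1$, then there is a set $S\subseteq Y$ with $|S|\le\lceil\sqrt{y\ln(2y)}\rceil$ such that every vertex of $Y$ is within distance $k$ of $H\cup S$.
\end{lem}

\begin{proof}
Consider the balls of radius $k$ about those vertices of $Y$ which have no hub within distance $k$. There are at most $y$ of these balls, and they all lie in $Y$. Any two of them meet, since the diameter is at most $2k$. We need a set meeting all of them.

Let $s=\lceil\sqrt{y\ln(2y)}\rceil$. If one of the balls has at most $s$ vertices, take it as $S$. Otherwise, choose $s$ vertices of $Y$ independently and uniformly at random. They miss a given ball with probability at most $e^{-s^2/y}\le1/(2y)$, so some choice meets every ball.
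\end{proof}

Together, the last three lemmas give the following stability statement, from which all of our upper bounds follow.

\begin{lem}\label{stability}
There is an absolute constant $C_0$ such that
\[
|D|\le\phi n-\frac{2^ky}{400k^2}+C_08^k\big(m+k^34^k\big).
\]
If $\cL$ is not empty, then $k^34^k$ may be replaced by $k^3$.
\end{lem}

\begin{proof}
The legs of $\cL$ hold at most $\phi(n-y)$ pebbles, so we may assume that $y\ge1$. Take $S$ from Lemma~\ref{dominate}, and put $X=Y\setminus S$ and $R=H\cup S$. Since $\cL$ is maximal, $X$ contains no leg, so Lemma~\ref{nolegs} applies. Take a sequence of moves attaining the number $t$ of that lemma. Suppose that $t_H$ of its moves end in $H$ and $t_S$ end in $S$. Then $S$ finally holds $\sigma=D(S)+t_S$ pebbles. Using $\phi\ge2^k/(200k^2)$ for the vertices of $S$, we obtain
\begin{equation}\label{balance}
|D|-\phi n\le D(S)+3\cdot2^kt-\frac{2^ky}{200k^2}\le2^k\left(3\sigma+3t_H-\frac{y}{200k^2}\right).
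\end{equation}

Let $\lambda=2^{k+1}$ if $\cL$ is not empty, and let $\lambda=4^k$ otherwise. In the first case, the $\sigma$ pebbles on $S$ can put at least $\sigma/\lambda-|S|$ pebbles on any one hub, and this number is less than $2^{k+1}m$ by (H1). In the second case they can put at least $\sigma/\lambda-|S|$ pebbles on $r$, and this number is less than $m$. Either way, $\sigma\le\lambda|S|+4^{k+1}m$. Together with Lemmas~\ref{hubs} and~\ref{dominate}, this gives
\begin{equation}\label{errors}
3\sigma+3t_H\le C_1\left(4^km+\sqrt{2^kmy}+\lambda\sqrt{y\ln(2y)}\right)
\end{equation}
for an absolute constant $C_1$.

Put $\varepsilon=1/(800C_1)$. All implied constants below are absolute. By the inequality of the means,
\[
\sqrt{2^kmy}\le\frac{\varepsilon y}{k^2}+O(k^22^km)=\frac{\varepsilon y}{k^2}+O(4^km).
\]
Since $\ln\lambda=O(k)$, there is a $y_1=O(k^5\lambda^2)$ such that $\lambda\sqrt{y\ln(2y)}\le\varepsilon y/k^2$ whenever $y\ge y_1$. For $y<y_1$ we have $\lambda\sqrt{y\ln(2y)}=O(k^3\lambda^2)$. So the right side of~\eqref{errors} is at most $y/(400k^2)+O(4^km+k^3\lambda^2)$. Substituting this into~\eqref{balance} proves both assertions.
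\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{main}]
A graph of diameter at most $d$ has diameter at most $2k$. By Lemma~\ref{stability}, a configuration on it which is not $(m,r)$-solvable has at most $\phi n+C_08^k(m+k^34^k)$ pebbles. We may take $C=C_0+1$.
\end{proof}

For the lower bounds we use the other half of the weight principle, that weight cannot be created.

\begin{lem}\label{pendant}
Let $P=p_1\ldots p_\ell$ be a pendant path, and consider any sequence of moves starting from a configuration $D$. Suppose that $\alpha$ of the moves enter $P$ and $\beta$ of them leave it.
\begin{enumerate}
\item[(i)] We have $\beta-\alpha\le\lfloor\sum_iD(p_i)2^{-i}\rfloor$.
\item[(ii)] If $D(P)=0$ and $p_\ell$ ends with at least $m$ pebbles, then $\alpha-\beta\ge2^{\ell-1}m$.
\end{enumerate}
\end{lem}

\begin{proof}
Give a pebble on $p_i$ the value $2^{1-i}$ for part (i), and $2^{i-1}$ for part (ii). In both cases, a move within $P$ does not increase the total value, a move entering $P$ adds $1$, and a move leaving $P$ subtracts $2$. In (i) the final value is non-negative, so $2(\beta-\alpha)\le2\beta-\alpha\le2\sum_iD(p_i)2^{-i}$. In (ii) we get $\alpha-\beta\ge\alpha-2\beta\ge2^{\ell-1}m$.
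\end{proof}

The following construction is of the type used for the lower bounds in~\cite{Bukh,PSY}. We give the details because we need the exact count.

\begin{proof}[Proof of the lower bound in Theorem~\ref{main}]
Write $n=qk+\rho$ with $0\le\rho<k$, so that $q\ge2$. Take $q$ paths with $k$ vertices and, if $\rho>0$, one path with $\rho$ vertices. Join their first vertices to form a clique. The resulting graph has diameter $2k-1\le d$.

Let $r$ be the last vertex of the first path, and leave this path empty. Put $2^{2k-1}m-1$ pebbles on the last vertex of the second path. On the last vertex of each other path $P$, put $2^{|P|}-1$ pebbles.

In any sequence of moves, the numbers $\beta-\alpha$ of Lemma~\ref{pendant} sum to zero over the paths. This number is at most $2^{k-1}m-1$ for the second path, and at most $0$ for each later path. If $r$ received $m$ pebbles, it would be at most $-2^{k-1}m$ for the first path, which is impossible. Hence
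\begin{equation}\label{lower}
F_m(n,d)\ge2^{2k-1}m+(q-2)(2^k-1)+2^\rho-1.
\end{equation}
Finally, $(q-2)(2^k-1)=\phi(n-2k-\rho)\ge\phi n-3\cdot2^k$.
\end{proof}

\section{The Exact Value for Odd Diameter}

When the diameter is $2k-1$, the hubs form a clique and can carry pebbles without loss. This allows us to reduce the problem to a single tree.

\begin{proof}[Proof of Theorem~\ref{odd}]
Let $\Phi$ be the right side of~\eqref{lower}. We must show that $F_m(n,2k-1)\le\Phi$. Suppose that $G$ has diameter at most $2k-1$, and that $D$ is a configuration with $|D|\ge\Phi$ which is not $(m,r)$-solvable. Define $\cL$, $H$ and $Y$ as before. Since $\Phi\ge\phi n-3\cdot2^k$, Lemma~\ref{stability} bounds $y=|Y|$ in terms of $k$ and $m$ alone. The last vertices of any two legs are within distance $2k-1$, so $H$ is a clique.

Put $N=2^km$. Discard from $\cL$ the leg containing $r$, if there is one. Then, as long as some vertex of $Y$ is adjacent to at least one but fewer than $N$ of the remaining hubs, discard the legs of those hubs. Each vertex of $Y$ causes this at most once, so at most $1+Ny$ legs are discarded. As $n$ is large, at least $N$ legs remain.

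Let $H'$ be the set of remaining hubs, and let $Y'$ be the set of vertices outside the remaining legs. Then $r\in Y'$. Every vertex of $Y'$ with a neighbour in $H'$ has at least $N$ such neighbours. This holds for vertices of $Y$ by construction, and for discarded hubs because $H$ is a clique. Moreover, every vertex of $Y'$ is within distance $2k-1$ of the last vertex of a remaining leg, and so within distance $k$ of $H'$.

Give each vertex of $Y'$ a parent one step closer to $H'$. This divides $Y'$ into branches, each with a top vertex adjacent to $H'$. Let $c$ be the top vertex of the branch containing $r$. Form a tree $T$ on $Y'$ by adding a \emph{virtual} edge from $c$ to every other top vertex, and root $T$ at $r$. In $T$, the vertex $c$ is within distance $k-1$ of $r$ and within distance $k$ of every vertex. Thus $T$ has depth at most $2k-1$.

Pebble greedily on $T$. A move along a virtual edge goes from a top vertex $v$ to $c$, and we imitate it in $G$ as follows. Choose distinct hubs $h,h'\in H'$ not used before, with $h$ adjacent to $v$ and $h'$ adjacent to $c$. Bring one pebble to each from its own leg, and then move along $v,h,h',c$. By the choice of $N$, this can be done at least $2^{k-1}m$ times. If there were that many virtual moves, then we could collect $2^{k-1}m$ pebbles on $c$, and hence $m$ on $r$. So there are fewer, and the whole greedy process can be carried out in $G$. It therefore leaves at most $m-1$ pebbles on $r$, and Lemma~\ref{greedy}(ii) gives
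\begin{equation}\label{tree}
D(Y')\le2^{2k-1}(m-1)+\sum_P(2^{|P|}-1),
\end{equation}
where $P$ runs over the path partition of $T$.

A vertex which is not on the path from $r$ to $c$ has the same descendants in $T$ as in its branch, so its height is at most $k$. The vertices other than $r$ of height greater than $k$ therefore form an initial segment of that path with $r$ removed. Each of them except the last has the next as its unique highest child, so they all lie in one member of the path partition. Consequently one member has at most $2k-1$ vertices, and all the others have at most $k$.

Add the remaining legs to this collection of paths. Each has $k$ vertices and at most $2^k-1$ pebbles. By~\eqref{tree},
\[
|D|\le2^{2k-1}(m-1)+\sum_i(2^{a_i}-1)
\]
for some non-negative integers $a_i$ with sum $n-1$, where $a_1\le2k-1$ and $a_i\le k$ for $i>1$. Every such sequence is majorized by $(2k-1,k,\ldots,k,\rho)$, in which $k$ occurs $q-2$ times. The function $2^a-1$ is convex and vanishes at $0$, so $|D|\le\Phi-1$. This is a contradiction.
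\end{proof}

\section{The Additive Term for Even Diameter}

When the diameter is $2k$, some vertices may lie at distance $k+1$ from the hubs. Such a vertex can hold nearly $2^{k+1}$ pebbles without being able to send one to a hub. Any two of these vertices must still be within distance $2k$. In our construction they share a single midpoint, placed so far from the hubs that the pebbles collected there are of little use.

\begin{proof}[Proof of Theorem~\ref{even}]
The upper bound follows from Lemma~\ref{stability}. If $\cL$ is not empty, then $|D|\le\phi n+C_08^k(m+k^3)$. If it is empty, then $y=n$, and so $|D|\le\phi n$ once $n$ is large.

For the lower bound, put $j=\lfloor k/2\rfloor\ge2$ and $s=2^{k+2j-5}m$. For $1\le i\le s$, build a tree $T_i$ as follows. Take a path of length $k$ with ends $z_i$ and $u_i$. At its vertex at distance $j$ from $u_i$, attach a path with $j-1$ new vertices, ending at $w_i$. Then $T_i$ has $k+j\le3k/2$ vertices. Join all the $w_i$ to one further vertex $x$. In the tree formed by $T_i$ and $x$, the distance from $z_i$ to $x$ is $k$, and the distance from $u_i$ to $x$ is $2j\le k$.

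Divide the rest of the $n$ vertices into paths with $k$ vertices and at most one shorter path. Join the first vertex of each of these paths to every $u_i$, so that the paths are pendant. Every vertex of $T_i$ is within distance $k$ of both $x$ and $u_i$. The vertex $x$, and every vertex of a pendant path, is within distance $k$ of every $u_i$. Hence the graph has diameter at most $2k$.

Let $r$ be the last vertex of one of the pendant paths with $k$ vertices. Put $2^k-1$ pebbles on the last vertex of each other such path, and put $\frac74\cdot2^k$ pebbles on each $z_i$. The vertex $x$, the path containing $r$ and the shorter path have at most $2k$ vertices in all. As $\phi k<2^k$, this configuration $D$ satisfies
\[
|D|-\phi n\ge s\left(\frac74-\frac32\right)2^k-2^{k+1}\ge2^{3k-8}m-2^{k+1}\ge2^{3k-9}m,
\]
where the last step uses $k\ge5$. It remains to show that $D$ is not $(m,r)$-solvable.

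Suppose that some sequence of moves puts $m$ pebbles on $r$. Let $a_i$ count its moves from $x$ to $w_i$, and $a_i'$ its moves from $w_i$ to $x$. Let $c_i$ count its moves from the pendant paths to $u_i$, and $c_i'$ its moves from $u_i$ to the pendant paths. Write $a,a',c,c'$ for the sums of these numbers over $i$. Since $x$ starts empty, we have $2a\le a'$. Lemma~\ref{pendant}, summed over the pendant paths, gives
\begin{equation}\label{need}
c'-c\ge2^{k-1}m.
\end{equation}

Weight the pebbles on $T_i$ first by their distance to $u_i$, and then by their distance to $x$, measuring within the tree formed by $T_i$ and $x$. Both weights start at $7/4$. Neither increases under a move within $T_i$, and neither can become negative. Accounting for the moves into and out of $T_i$, we get
\begin{align}
2c_i'&\le\tfrac74+c_i+2\cdot4^{-j}a_i,\label{tou}\\
a_i'&\le\tfrac74+\tfrac12a_i+4^{-j}c_i.\label{tox}
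\end{align}
Summing~\eqref{tou}, and using $c\le c'$ and $j\ge2$, gives $c\le\frac74s+\frac18a$. Summing~\eqref{tox}, and using $2a\le a'$, gives $\frac32a\le\frac74s+\frac1{16}c$. These two inequalities imply that $a<2s$.

By~\eqref{tou}, the integer $c_i'-c_i$ is at most $\frac78+4^{-j}a_i$. Every positive integer $p$ satisfies $p\le8(p-\frac78)$, so $c_i'-c_i\le8\cdot4^{-j}a_i$ for every $i$. Therefore
\[
c'-c\le8\cdot4^{-j}a<16\cdot4^{-j}s=2^{k-1}m,
\]
contradicting~\eqref{need}.
\end{proof}

\end{document}
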